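\documentclass[11pt]{article}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\duality}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lmod}{L^1(G)\mbox{-}{\bf mod}}

\title{A geometric series and the injectivity of $L^p(G)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dales, Daws, Pham, and Ramsden proved that, for $1<p<\infty$, a locally compact group $G$ is amenable exactly when $L^p(G)$ is an injective Banach left $L^1(G)$-module. We give a short, elementary proof of the difficult implication. For a non-amenable group, a geometric series in $L^2(G)$ supplies explicit test functions, and one average over signs then rules out injectivity. No multi-norms, summing operators, weak compactness criteria, or fixed point theorems are needed.

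(2020) Subject classification: 46H25, 43A07, 43A20.
\end{abstract}

\section{Introduction}

\noindent Suppose that $G$ is a locally compact group and that $1<p<\infty$. Classical theorems of Johnson \cite{Johnson} and Helemskii \cite{Helemskii} show that the $L^1(G)$-module $L^p(G)$ is injective when $G$ is amenable. The converse was studied by Dales and Polyakov \cite{DP}, who deduced from injectivity that a discrete group is `pseudo-amenable', and by Ramsden \cite{Ramsden}, who deduced `$(p,p)$-amenability' for general $G$. It was settled by Dales, Daws, Pham, and Ramsden \cite{DDPR}. Their result is that, for $1<p\le q<\infty$,
\[
G\text{ is amenable}\iff L^p(G)\text{ is injective}\iff L^p(G)\text{ is flat}\iff G\text{ is left $(p,q)$-amenable}\,.
\]

The proof in \cite{DDPR} manufactures an invariant mean. Injectivity yields a functional on $L^\infty(G)$ whose translates are bounded in a certain multi-norm. The theory of summing operators, in particular Pietsch's factorization theorem, shows that these translates form a relatively weakly compact set, and the Ryll-Nardzewski theorem is then applied to a closed convex hull. Racher \cite{Racher} extended the theorem to all non-zero reflexive modules, also by way of weak compactness.

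We shall argue in the opposite direction. If $G$ is not amenable, then some finite average $P$ of left translations has norm less than a prescribed $\eps>0$ on $L^2(G)$. A geometric series gives a function $u\ge0$ with $Pu\le\eps u$, and we form the ratios
\[
f_s=\frac{s\cdot u}{u+s\cdot u}\,.
\]
On average over $s$, the function $f_s$ is uniformly close to $0$, whereas its translate $s^{-1}\cdot f_s$ is uniformly close to $1$. Injectivity provides a bounded operator $R$ that does not depend on $\eps$, and testing $R$ against these functions gives
\[
1\le \norm{R}\,(\eps+\eps^{1/p})\,,
\]
which is false for small $\eps$. The whole proof consists of \S\ref{functions}, Lemma \ref{retraction}, and Theorem \ref{main}. Apart from integration theory, it uses only the Banach--Alaoglu theorem.

Several ingredients are borrowed. The operator $R$ and the functional that we extract from it are those of \cite{Ramsden} and \cite[\S9]{DDPR}, and averaging over signs appears in this problem already in \cite[Lemma 5.2]{DP}. Lemma \ref{Kesten} is one half of the criterion of Kesten \cite{Kesten} and Day \cite{Day}. For discrete groups, Proposition \ref{test functions} is a form of Wysocza\'nski's characterization of amenability by Littlewood functions \cite{Wysoczanski}; see Remark \ref{Littlewood}. The geometric series is the usual device for proving the converse of Schur's test ({\it cf.}\ \cite{Gagliardo}). Our contribution is the observation that these functions contradict injectivity directly, so that no invariant mean has to be built from $R$.

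The last two sections are not needed for the injectivity theorem. They use the same functions to obtain the equivalence with left $(p,q)$-amenability (\S\ref{multi}) and to recover Racher's theorem (\S\ref{other}).

\section{Background and notation}

\subsection{Banach spaces}

\noindent We write $E'$ for the dual of a Banach space $E$, and $\B(E,F)$ for the space of bounded operators from $E$ to $F$. Given $f\in E'$ and $x\in F$, the operator $a\mapsto\duality{a}{f}x$ is denoted by $f\otimes x$. The index conjugate to $p$ is $p'$, and $\chi_V$ is the characteristic function of a set $V$.

\subsection{Banach homology}

\noindent Morphisms of Banach modules over a Banach algebra $A$ are always bounded. A morphism is an \emph{admissible monomorphism} if it has a bounded linear left inverse.

\begin{definition}
A Banach left $A$-module $E$ is \emph{injective} if every morphism $X\to E$ factors as $R\circ T$, for some morphism $R:Y\to E$, whenever $T:X\to Y$ is an admissible monomorphism. The same definition is used for right modules. A left module $E$ is \emph{flat} if the right module $E'$ is injective.
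\end{definition}

\subsection{$L^p$ modules over group algebras}

\noindent Throughout, $G$ is a locally compact group with left Haar measure $m$, and $\Lmod$ is the category of Banach left $L^1(G)$-modules. We identify $L^\infty(G)$ with $L^1(G)'$, and regard $L^1(G)$ as an ideal in the measure algebra $(M(G),\star)$.

Left translation is defined by $(s\cdot f)(t)=f(s^{-1}t)$. For $1\le p<\infty$, this is a strongly continuous, isometric action of $G$ on $L^p(G)$, and the module product is
\[
b\star x=\int_G b(t)\,t\cdot x\dd m(t)\quad(b\in L^1(G),\ x\in L^p(G))\,.
\]
If $b\star x=0$ for all $b\in L^1(G)$, then $x=0$, as one sees by using an approximate identity.

For $\Lambda\in L^\infty(G)'$, we set $\duality{f}{s\cdot\Lambda}=\duality{s^{-1}\cdot f}{\Lambda}$. A \emph{mean} is a positive functional $\Lambda$ with $\duality{1}{\Lambda}=1$, and $G$ is \emph{amenable} if some mean satisfies $s\cdot\Lambda=\Lambda$ for all $s\in G$. As in \cite{DDPR}, the classical direction of the theorem is taken from \cite{Johnson} and \cite[VII.2.29]{Helemskii}.

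\begin{theorem}[Johnson, Helemskii]\label{classical}
If $G$ is amenable, then the dual of each Banach right $L^1(G)$-module is injective in $\Lmod$. In particular, $L^p(G)$ is injective for $1<p<\infty$. \qed
\end{theorem}

\section{Test functions on a non-amenable group}\label{functions}

\noindent We begin with a standard fact, and include its proof. A probability measure $\nu$ with finite support is \emph{symmetric} if $\nu(s)=\nu(s^{-1})$ for all $s\in G$.

\begin{lemma}\label{Kesten}
Suppose that $G$ is not amenable and that $\eps>0$. Then there is a symmetric probability measure $\nu$, with finite support $S\subset G$, such that the operator $P:\xi\mapsto\sum_{s\in S}\nu(s)\,s\cdot\xi$ on $L^2(G)$ has norm less than $\eps$.
\end{lemma}

\begin{proof}
For a finite, symmetric set $F$ containing the identity, put $P_F\xi=\abs{F}^{-1}\sum_{s\in F}s\cdot\xi$. Each unit vector $\xi\in L^2(G)$ satisfies
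\[
\sum_{s,t\in F}\norm{s\cdot\xi-t\cdot\xi}_2^2=2\abs{F}^2\left(1-\norm{P_F\xi}_2^2\right).
\]
Assume that $\norm{P_F}=1$ for every $F$. Then there is a net $(\xi_\alpha)$ of unit vectors with $\norm{s\cdot\xi_\alpha-\xi_\alpha}_2\to0$ for each $s\in G$. Since
$\norm{s\cdot\abs{\xi}^2-\abs{\xi}^2}_1\le2\norm{s\cdot\xi-\xi}_2$ for unit vectors $\xi$, any weak$^*$ cluster point of $(\abs{\xi_\alpha}^2)$ in $L^\infty(G)'$ is an invariant mean, a contradiction. So $\norm{P_F}<1$ for some $F$, and we take $P$ to be a sufficiently high power of $P_F$.
\end{proof}

\begin{proposition}\label{test functions}
Let $\eps$, $\nu$, and $S$ be as in Lemma \ref{Kesten}. Then there are functions $f_s\in L^\infty(G)$ $(s\in S)$ such that $0\le f_s\le 1$ and
\begin{equation}\label{small}
\sum_{s\in S}\nu(s)f_s\le\eps\,,\qquad\qquad\sum_{s\in S}\nu(s)\,(1-s^{-1}\cdot f_s)\le\eps\,.
\end{equation}
\end{proposition}

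\begin{proof}
Fix a compact set $K\subset G$. Since $\norm{P}<\eps$, the series
\[
u=\sum_{k=0}^\infty\eps^{-k}P^k\chi_K
\]
converges in $L^2(G)$. We have $u\ge\chi_K$ and $Pu=\eps(u-\chi_K)\le\eps u$. With the convention that $0/0=0$, define
\[
f_s=\frac{s\cdot u}{u+s\cdot u}\quad(s\in S)\,.
\]
Where $u>0$, we have $\sum_s\nu(s)f_s\le Pu/u\le\eps$. Where $u=0$, we have $Pu=0$, and so each $f_s$ vanishes. This proves the first inequality in \eqref{small}. Also $s^{-1}\cdot f_s=u/(s^{-1}\cdot u+u)$, and hence
\begin{equation}\label{complement}
1-s^{-1}\cdot f_s=f_{s^{-1}}\quad(s\in S)
\end{equation}
almost everywhere on $K$.

Now let $K$ increase through the compact subsets of $G$, and replace $(f_s)_{s\in S}$ by a weak$^*$ cluster point of the resulting net in $L^\infty(G)^S$. The bounds $0\le f_s\le1$ and the first inequality are preserved. Pairing with compactly supported functions in $L^1(G)$ shows that \eqref{complement} now holds in $L^\infty(G)$. Since $\nu$ is symmetric, the second inequality in \eqref{small} follows from the first.
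\end{proof}

\begin{remark}\label{Littlewood}
For discrete $G$, think of $f_s(t)$ as the share of the edge $\{t,s^{-1}t\}$ that is charged to the vertex $t$. By \eqref{complement}, every edge is paid for in full, and yet each vertex pays at most $\eps$ of the total weight of its edges. In other words, the kernel $\nu(tr^{-1})$ is the sum of a kernel with row sums at most $\eps$ and one with column sums at most $\eps$. Such splittings define the space $T_1(G)$ of Littlewood functions, and Wysocza\'nski \cite[Theorem 1]{Wysoczanski} proved that $T_1(G)=\ell^{\,1}(G)$ only for amenable groups. See \cite[\S\S2--3]{GGMT} for the relation with the norm of $P$.
\end{remark}

\section{Injectivity and flatness of the module $L^p(G)$}

\noindent In this section, $1<p<\infty$ and $J=\B(L^1(G),L^p(G))$. The next lemma, which comes from \cite[\S9]{DDPR}, merely unwinds the definition of injectivity.

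\begin{lemma}\label{retraction}
Suppose that $L^p(G)$ is injective in $\Lmod$. Then there exists $R\in\B(J,L^p(G))$ such that, for all $x\in L^p(G)$, $f\in L^\infty(G)$, and $s\in G$,
\begin{equation}\label{R}
R(1\otimes x)=x\qquad\text{and}\qquad R((s\cdot f)\otimes(s\cdot x))=s\cdot R(f\otimes x)\,.
\end{equation}
\end{lemma}

\begin{proof}
The formula $(t*U)(a)=t\cdot U(t^{-1}\cdot a)$ defines an isometric action of $G$ on $J$, for which $t*(f\otimes x)=(t\cdot f)\otimes(t\cdot x)$. The function $t\mapsto(t*U)(a)$ is bounded and continuous, so we may set
\[
(\sigma*U)(a)=\int_G(t*U)(a)\dd\sigma(t)\quad(\sigma\in M(G),\ U\in J,\ a\in L^1(G))\,.
\]
By Fubini's theorem, this makes $J$ a Banach left module over $M(G)$, and so over $L^1(G)$.

The map $x\mapsto1\otimes x$ is a morphism from $L^p(G)$ to $J$. It has the bounded left inverse $U\mapsto U(a_0)$, where $a_0\in L^1(G)$ has integral $1$. Injectivity therefore gives a morphism $R:J\to L^p(G)$ with $R(1\otimes x)=x$. For each $b\in L^1(G)$, we have
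\begin{equation}\label{smoothing}
b\star R(s*U)=R((b\star\delta_s)*U)=(b\star\delta_s)\star RU=b\star(s\cdot RU)\,,
\end{equation}
and hence $R(s*U)=s\cdot RU$.
\end{proof}

\begin{theorem}\label{main}
For every locally compact group $G$ and every $p$ with $1<p<\infty$, the module $L^p(G)$ is injective in $\Lmod$ if and only if $G$ is amenable.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{classical}. For the other, assume that $L^p(G)$ is injective and that $G$ is not amenable. Fix $R$ as in Lemma \ref{retraction}. Given $\eps>0$, take $\nu$, $S$, and $(f_s)$ as in Proposition \ref{test functions}.

Choose a compact neighbourhood $V$ of the identity whose translates $sV$ $(s\in S)$ are pairwise disjoint, and set $x=m(V)^{-1/p}\chi_V$ and $y=m(V)^{-1/p'}\chi_V$. These are unit vectors in $L^p(G)$ and $L^{p'}(G)$, respectively, and $\duality{x}{y}=1$. Define
\[
\Lambda(f)=\duality{R(f\otimes x)}{y}\quad(f\in L^\infty(G))\,.
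\]
Then $\norm{\Lambda}\le\norm{R}$ and, by \eqref{R},
\[
\Lambda(1)=1\qquad\text{and}\qquad\Lambda(s^{-1}\cdot f)=\duality{R(f\otimes(s\cdot x))}{s\cdot y}\,.
\]
We shall estimate $\Lambda(h)$ in two ways, where $h=\sum_{s\in S}\nu(s)\,s^{-1}\cdot f_s$.

First, $0\le1-h\le\eps$ by \eqref{small}, and so
\begin{equation}\label{near one}
\abs{1-\Lambda(h)}\le\norm{R}\,\eps\,.
\end{equation}

Second, for each choice of signs $d\in\{-1,1\}^S$, set
\[
U_d=\sum_{s\in S}d_s\,\nu(s)^{1/p}\,f_s\otimes(s\cdot x)\,,\qquad y_d=\sum_{s\in S}d_s\,\nu(s)^{1/p'}\,s\cdot y\,.
\]
The sets $sV$ are disjoint, so $\norm{y_d}_{p'}=1$. For the same reason, if $\norm{a}_1\le1$, then
\[
\norm{U_da}_p^p=\sum_{s\in S}\nu(s)\abs{\duality{a}{f_s}}^p\le\sum_{s\in S}\nu(s)\duality{\abs{a}}{f_s}\le\eps\,,
\]
where we use $0\le f_s\le1$ and \eqref{small}. Thus $\abs{\duality{RU_d}{y_d}}\le\norm{R}\,\eps^{1/p}$ for every $d$. When we average over $d$, the cross terms cancel, leaving
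\[
2^{-\abs{S}}\sum_d\duality{RU_d}{y_d}=\sum_{s\in S}\nu(s)\duality{R(f_s\otimes(s\cdot x))}{s\cdot y}=\Lambda(h)\,.
\]
Hence
\begin{equation}\label{near zero}
\abs{\Lambda(h)}\le\norm{R}\,\eps^{1/p}\,.
\end{equation}

Adding \eqref{near one} and \eqref{near zero} gives $1\le\norm{R}(\eps+\eps^{1/p})$. Since $R$ was fixed before $\eps$, this is a contradiction when $\eps$ is small.
\end{proof}

Flatness is dealt with by duality, as in \cite[Theorem 9.8]{DDPR}.

\begin{corollary}\label{flat}
For $1<p<\infty$, the module $L^p(G)$ is flat in $\Lmod$ if and only if $G$ is amenable.
\end{corollary}

\begin{proof}
Set $\theta(b)(t)=b(t^{-1})\Delta(t^{-1})$, where $\Delta$ is the modular function. Then $\theta$ is an isometric anti-automorphism of $L^1(G)$, so it interchanges left and right modules and preserves injectivity. The dual action on $L^p(G)'=L^{p'}(G)$ is $y\cdot b=\theta(b)\star y$. Hence $L^p(G)$ is flat exactly when the left module $L^{p'}(G)$ is injective, and Theorem \ref{main} applies.
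\end{proof}

\section{Left $(p,q)$-multi-invariant means}\label{multi}

\noindent We recall the remaining condition from \cite{DDPR}. Suppose that $1\le p\le q<\infty$, and write $X=L^\infty(G)'$. For $\Lambda_1,\dots,\Lambda_n\in X$, the $(p,q)$-multi-norm is
\[
\norm{(\Lambda_1,\dots,\Lambda_n)}_n^{(p,q)}=\sup\Big(\sum_{k=1}^n\abs{\duality{\Lambda_k}{\Phi_k}}^q\Big)^{1/q}\,,
\]
where the supremum is over those $\Phi_1,\dots,\Phi_n\in X'$ for which $\sum_k\abs{\duality{\Psi}{\Phi_k}}^p\le\norm{\Psi}^p$ for all $\Psi\in X$.

\begin{definition}
The group $G$ is \emph{left $(p,q)$-amenable} if, for some mean $\Lambda$, the numbers $\norm{(s_1\cdot\Lambda,\dots,s_n\cdot\Lambda)}_n^{(p,q)}$ are bounded independently of $n$ and of $s_1,\dots,s_n\in G$.
\end{definition}

By sampling our test functions at random, we can make translates of any mean almost disjoint.

\begin{lemma}\label{disjoint}
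Suppose that $G$ is not amenable, that $\Lambda$ is a mean, and that $\eta>0$. Then there are sequences $(s_k)$ in $G$ and $(g_k)$ in $L^\infty(G)$ such that, for all $k$,
\[
g_k\ge0\,,\qquad g_1+\dots+g_k\le1\,,\qquad\duality{g_k}{s_k\cdot\Lambda}>1-\eta\,.
\]
\end{lemma}

\begin{proof}
Choose $\eps_k>0$ with $\sum_k\eps_k<\eta$, and let $\nu_k$ and $(f_{k,s})$ be given by Proposition \ref{test functions} for $\eps_k$. Take independent random elements $s_k$ with distributions $\nu_k$, and set
\[
h_k=f_{k,s_k}\,,\qquad g_k=h_k\prod_{j<k}(1-h_j)\,.
\]
Then $g_k\ge0$ and $g_1+\dots+g_k=1-\prod_{j\le k}(1-h_j)\le1$. Further, $1-g_k\le(1-h_k)+\sum_{j<k}h_j$.

The second inequality in \eqref{small} shows that $\duality{1-h_k}{s_k\cdot\Lambda}$ has expectation at most $\eps_k$. For $j<k$, the first inequality and independence show that $\duality{h_j}{s_k\cdot\Lambda}$ has expectation at most $\eps_j$. So each of the non-negative random variables $\duality{1-g_k}{s_k\cdot\Lambda}$ has expectation at most $\sum_j\eps_j$. By Fatou's lemma, there is an outcome for which their lower limit is less than $\eta$. It remains to pass to a subsequence.
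\end{proof}

\begin{theorem}\label{pq}
For $1\le p\le q<\infty$, the group $G$ is left $(p,q)$-amenable if and only if it is amenable.
\end{theorem}

\begin{proof}
For an invariant mean, the numbers in the definition are at most $1$ because $p\le q$. Now suppose that $G$ is not amenable, let $\Lambda$ be any mean, and apply Lemma \ref{disjoint} with $\eta=1/2$. We have $\norm{\sum_{k\le n}c_kg_k}_\infty\le1$ whenever each $\abs{c_k}\le1$, and so $\sum_{k\le n}\abs{\duality{g_k}{\Psi}}\le\norm{\Psi}$ for all $\Psi\in X$. Thus we may take $\Phi_k=g_k$ in the definition of the multi-norm. This gives
\[
\norm{(s_1\cdot\Lambda,\dots,s_n\cdot\Lambda)}_n^{(p,q)}\ge n^{1/q}/2\,,
\]
which is unbounded.
\end{proof}

Theorem \ref{main}, Corollary \ref{flat}, and Theorem \ref{pq} together give all the equivalences in \cite[Theorem 9.9]{DDPR}.

\section{Other modules}\label{other}

\noindent A reflexive space cannot contain a copy of $c_0$, so the result below includes the theorem of Racher \cite{Racher}. Here we quote a theorem of Bessaga and Pe{\l}czy\'nski \cite{BP}: a Banach space contains a subspace isomorphic to $c_0$ if it contains a sequence $(z_k)$ with $\inf_k\norm{z_k}>0$ for which the finite sums $\sum_kc_kz_k$, where $\abs{c_k}\le1$, are uniformly bounded.

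\begin{theorem}
Suppose that $G$ is not amenable and that $E$ is injective in $\Lmod$, with $L^1(G)\cdot E\ne\{0\}$. Then $E$ contains a subspace isomorphic to $c_0$.
\end{theorem}

\begin{proof}
Let $E_0$ be the closed linear span of $L^1(G)\cdot E$. It is standard \cite[\S2]{Johnson} that the module product on $E_0$ is the integrated form of a bounded, strongly continuous action of $G$. The construction in Lemma \ref{retraction} therefore applies to $\B(L^1(G),E_0)$. Extending the inclusion $E_0\to E$, we obtain a morphism $R:\B(L^1(G),E_0)\to E$ with $R(1\otimes x)=x$ for $x\in E_0$.

Choose $x\in E_0$, $b\in L^1(G)$, and $y\in E'$ with $\duality{b\cdot x}{y}=1$, and set $\Lambda(f)=\duality{b\cdot R(f\otimes x)}{y}$. Then $\Lambda(1)=1$, and the first two equalities in \eqref{smoothing} give
\begin{equation}\label{general}
\Lambda(s^{-1}\cdot f)=\duality{(b\star\delta_{s^{-1}})\cdot R(f\otimes(s\cdot x))}{y}\,.
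\end{equation}
Apply Lemma \ref{disjoint} to the mean $\abs{\Lambda}/\norm{\Lambda}$, with $\eta=1/(2\norm{\Lambda})$, and set $z_k=R(g_k\otimes(s_k\cdot x))$. We have
\[
\abs{1-\Lambda(s_k^{-1}\cdot g_k)}\le\abs{\Lambda}(1-s_k^{-1}\cdot g_k)\le1/2\,,
\]
and so $\inf_k\norm{z_k}>0$ by \eqref{general}. On the other hand, $\sum_k\abs{\duality{a}{g_k}}\le\norm{a}_1$ for each $a\in L^1(G)$. Hence every finite sum $\sum_kc_kz_k$ with $\abs{c_k}\le1$ has norm at most $\norm{R}\sup_{s\in G}\norm{s\cdot x}$, and the theorem of Bessaga and Pe{\l}czy\'nski applies.
\end{proof}

\end{document}
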